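\documentclass[a4paper,11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\sm}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{remark}{Remark}

\title{Damped type II balanced truncation for bilinear systems on the whole stability range}
\author{Claude}
\date{Autonomous unpublished manuscript}

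\begin{document}
\maketitle

\begin{abstract}
Type II balanced truncation (BT) of a bilinear system has an $\mathcal H_\infty$-error of at most $2\tau$, where $\tau$ is the sum of the truncated Hankel singular values. This requires that the control does not exceed a constant $k$ which enters the Gramians. For larger controls the reduced order model (ROM) can be unstable, and the known bounds grow exponentially with the time horizon. We remove this restriction. Let $K>k$ be any amplitude at which the full system is exponentially stable, say with rate $\alpha$. No common quadratic Lyapunov function is assumed. We show that an explicit diagonal damping of the ROM gives a stable bilinear model of the same order $r$, with an error bound that is proportional to $\tau$ and uniform in time. Its constant involves the stability constant in the norms induced by the Gramians. If only the Euclidean stability constant is used, we obtain ROMs of order $\ell r$ whose error is of size $\tau^{\vartheta_\ell}$, up to a power of a logarithm, where
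\[
\vartheta_\ell=\frac{2\alpha\ell}{2\alpha\ell+(\ell+1)(K^2-k^2)}.
\]
This exponent is proved to be optimal for every $\ell\ge1$.
\end{abstract}
\textbf{Keywords:} Model order reduction, balanced truncation, bilinear systems, large controls, error bound, sharp exponent.

\noindent\textbf{MSC classification:} 93B11, 93A15, 93C10, 93D23.

\section{Introduction}

Bilinear systems of high order appear, for example, when a partial differential equation with a controlled coefficient is discretised in space. Model order reduction (MOR) replaces them by small systems that are cheap to simulate. Among the available techniques, balanced truncation (BT) \cite{moore} is attractive because of its a priori error bound. For linear systems, the $\mathcal H_\infty$-error is at most $2\tau$, where $\tau$ is the sum of the distinct truncated Hankel singular values (HSVs) \cite{enns,glover}.\medskip

Gramians and BT for bilinear systems are discussed in \cite{bennerdamm}. Building on the stochastic theory in \cite{bdc}, Redmann \cite{typeII} introduced type II Gramians that depend on a parameter $k$, and he proved the bound $2\tau$ for all controls with $\|u(t)\|_2\le k$. The admissible values of $k$ are limited by a mean square stability condition and can be small. In \cite{energy,spa}, general controls are allowed at the cost of a factor $\exp(\frac12\|u\|_{L^2_T}^2)$, which grows exponentially in $T$ for a persistent control. The same kind of factor occurs in the $\mathcal H_2$-based estimates of \cite{h2link}. See also \cite{beckerhartmann} for bounds in terms of Hankel operators, and \cite{trees} for recent work on quadratic bilinear systems.

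One can also regard the control as a scheduling parameter and use BT for parameter-varying or switched systems \cite{wood,petreczky}. This gives bounds that are uniform in time, but it needs a common quadratic Lyapunov function, or else a dwell time condition \cite{gosea}. A system that is exponentially stable for all controls up to a given amplitude need not have such a function \cite{dayawansa}.\medskip

In this paper, we extend the theorem of \cite{typeII} to every amplitude $K\ge k$ at which the full system is exponentially stable. We keep the Gramians and modify only the state matrix of the reduced order model (ROM). Section \ref{sec:setting} contains the setting, and Section \ref{sec:bt} explains why a modification is necessary. The main results are in Section \ref{sec:bounds}. Write $d=K^2-k^2$ and let $\alpha$ be the decay rate of the system. Theorem \ref{thm:linear} provides a diagonally damped ROM of order $r$ with
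\[
\|y-\hat y\|_{L^2_T}\le 2\tau\big(1+\sqrt{d/\alpha}\big)^{8M_\Sigma}\|u\|_{L^2_T}\qquad\text{for all }T>0,
\]
where $M_\Sigma$ is the stability constant in the Gramian norms. For $K=k$, this is the bound of \cite{typeII}. Since $M_\Sigma$ can be large, Theorem \ref{thm:main} replaces it by the Euclidean stability constant, at the price of the exponent $\vartheta_\ell<1$ for ROMs of order $\ell r$. Theorem \ref{thm:cascade} treats large $\ell$ using only the decay of the impulse response. In Section \ref{sec:sharp}, we prove that no ROM of order $\ell r$ can achieve an exponent larger than $\vartheta_\ell$. In particular, a bound that is linear in $\tau$, with a constant depending only on the Euclidean stability data, is impossible for $K>k$.\medskip

Several ingredients are classical. Lemma \ref{lem:bt} is the known bound for time-varying systems with constant Gramians \cite{wood,sandberg,petreczky}, and we prove it as in \cite{typeII,energy}. Shifting the state matrix before balancing is a standard device for unstable linear systems \cite{boess}. Damping only the least important retained modes resembles spectral viscosity \cite{tadmor}, and H\"older estimates under an a priori bound are typical of stabilised analytic continuation \cite{miller}. The main new tool is Proposition \ref{prop:key}, which undoes a shift without increasing the order of the ROM.

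\section{Setting and type II Gramians}\label{sec:setting}

We study the system
\begin{equation}\label{sys}
\dot x(t)=Ax(t)+Bu(t)+\sum_{i=1}^mN_ix(t)u_i(t),\quad x(0)=0,\qquad y(t)=Cx(t),
\end{equation}
with $A,N_i\in\R^{n\times n}$, $B\in\R^{n\times m}$ and $C\in\R^{p\times n}$. Set $A_u(t)=A+\sum_iu_i(t)N_i$ and let $\Phi_u(t,s)$ be the fundamental solution of $\dot x=A_ux$. We write $L^2_T$ for the square integrable vector-valued functions on $[0,T]$. The symbol $\|\cdot\|$ denotes the spectral norm of a matrix or the norm of an operator on $L^2_T$.

\paragraph{Type II reachability and observability Gramians}
Following \cite{typeII}, we fix $k\ge0$ and matrices $P,Q>0$ with
\begin{equation}\label{gram}
\begin{aligned}
A^TP^{-1}+P^{-1}A+\sum_{i=1}^mN_i^TP^{-1}N_i+k^2P^{-1}&\le-P^{-1}BB^TP^{-1},\\
A^TQ+QA+\sum_{i=1}^mN_i^TQN_i+k^2Q&\le-C^TC.
\end{aligned}
\end{equation}
If $A$ is Hurwitz, such matrices exist for small $k$ after a rescaling of the control \cite[Section 2]{typeII}.

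Let $K\ge k$, put
\[
d=K^2-k^2,
\]
and let $u$ be a measurable control with $\|u(t)\|_2\le K$ for all $t\ge0$. For $X>0$, expanding $\sum_i(N_i-u_iI)^TX(N_i-u_iI)\ge0$ gives $\sum_iu_i(N_i^TX+XN_i)\le\sum_iN_i^TXN_i+K^2X$. With $X=P^{-1}$ and $X=Q$, we obtain
\begin{equation}\label{lyap}
A_uP+PA_u^T+BB^T\le dP,\qquad A_u^TQ+QA_u+C^TC\le dQ.
\end{equation}
In particular,
\begin{equation}\label{growth}
\|P^{-1/2}\Phi_u(t,s)P^{1/2}\|,\ \|Q^{1/2}\Phi_u(t,s)Q^{-1/2}\|\le\ee^{d(t-s)/2},\qquad t\ge s.
\end{equation}

For fixed $u$ and $T$, let $R_\lambda$ be the operator on $L^2_T$ that maps $f$ to the solution of $\dot x=(A_u-\lambda I)x+f$, $x(0)=0$. Then $y=CR_0Bu$, and
\begin{equation}\label{resolvent}
R_\lambda-R_\mu=(\mu-\lambda)R_\lambda R_\mu=(\mu-\lambda)R_\mu R_\lambda.
\end{equation}
Let $\mu>d/2$. By \eqref{lyap}, the functions $x=R_\mu Bv$ and $z=R_\mu Q^{-1/2}f$ satisfy
\[
\frac{d}{dt}x^TP^{-1}x\le\|v\|_2^2-(2\mu-d)\,x^TP^{-1}x,\qquad
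\frac{d}{dt}z^TQz\le\frac{\|f\|_2^2}{2\mu-d}-\|Cz\|_2^2.
\]
Integration yields the energy estimates
\begin{equation}\label{energy}
\|P^{-1/2}R_\mu B\|,\ \|CR_\mu Q^{-1/2}\|\le(2\mu-d)^{-1/2}.
\end{equation}

\paragraph{Admissible controls}
Throughout, $\cU$ is a set of measurable controls with $\|u(t)\|_2\le K$. We call the system \emph{exponentially stable on $\cU$} if there are $M\ge1$ and $\alpha>0$ with
\begin{equation}\label{stab}
\|\Phi_u(t,s)\|\le M\ee^{-\alpha(t-s)}\qquad\text{for all }t\ge s\ge0,\ u\in\cU.
\end{equation}
The same term is used for ROMs, with other constants. The main case is that $\cU$ contains all controls bounded by $K$. Then \eqref{stab} says exactly that $K$ lies in the stability range of the system. For larger $K$, one may take the controls along which \eqref{stab} holds.

\begin{remark}
Condition \eqref{stab} is strictly weaker than quadratic stability. Let $A_+$ and $A_-$ be two matrices that are exponentially stable under arbitrary switching but have no common quadratic Lyapunov function \cite{dayawansa}. Then $A=(A_++A_-)/2$ and $N_1=(A_+-A_-)/2$ satisfy \eqref{stab} for all $|u|\le1$.

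On the other hand, stability cannot be dropped. Take $m=p=1$, $N_1=KI$, $B=C^T$ without zero entries, and $A=-\diag(a_1,\dots,a_n)$ with distinct $a_j\in((K^2+k^2)/2,K^2)$. Then \eqref{gram} is solvable, but the output for $u\equiv K$ contains $n$ distinct growing exponentials. Hence no bilinear model of order less than $n$ has an error bound that is uniform in $T$.
\end{remark}

\section{Type II balanced truncation}\label{sec:bt}

Choose an invertible matrix $\mathcal T$ with $\mathcal TP\mathcal T^T=\mathcal T^{-T}Q\mathcal T^{-1}=\Sigma=\diag(\sigma_1,\dots,\sigma_n)$, where $\sigma_1\ge\dots\ge\sigma_n>0$ are the HSVs. Fix $1\le r<n$. Let $W^T$ consist of the first $r$ rows of $\mathcal T$, and $V$ of the first $r$ columns of $\mathcal T^{-1}$. The coefficients of the type II ROM are
\[
A_{11}=W^TAV,\qquad N_{i,11}=W^TN_iV,\qquad B_1=W^TB,\qquad C_1=CV.
\]
We write $\Sigma=\diag(\Sigma_1,\Sigma_2)$ with $\Sigma_1\in\R^{r\times r}$, and
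\[
\tau=\text{the sum of the distinct diagonal entries of }\Sigma_2.
\]

\begin{lem}\label{lem:bt}
Let $F$ be a bounded measurable matrix function and let $\cB,\cC$ be matrices with
\[
FP+PF^T+\cB\cB^T\le0,\qquad F^TQ+QF+\cC^T\cC\le0.
\]
Then the input-output operators on $L^2_T$ of the linear systems $(F,\cB,\cC)$ and $(W^TFV,W^T\cB,\cC V)$, both with zero initial state, differ by at most $2\tau$ in norm.
\end{lem}
\begin{proof}
We work in balanced coordinates and first suppose that $\Sigma_2=\sigma I$. Let $x=\sm{x_1\\x_2}$ and $x_r$ be the states produced by an input $v$, and put $x_\pm=x\pm\sm{x_r\\0}$. For some $w=\sm{0\\w_2}$, we have $\dot x_-=Fx_-+w$ and $\dot x_+=Fx_++2\cB v-w$. Therefore,
\[
\frac{d}{dt}x_-^T\Sigma x_-\le-\|\cC x_-\|_2^2+2\sigma x_2^Tw_2,\qquad
\frac{d}{dt}x_+^T\Sigma^{-1}x_+\le4\|v\|_2^2-2\sigma^{-1}x_2^Tw_2.
\]
Adding $\sigma^2$ times the second inequality to the first and integrating gives $\|\cC x_-\|_{L^2_T}\le2\sigma\|v\|_{L^2_T}$. The hypotheses pass to the upper left blocks. So the general case follows by removing the distinct values in $\Sigma_2$ one at a time.
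\end{proof}

For $d=0$, the choice $F=A_u$ gives the theorem of \cite{typeII}. For $d>0$, the ROM can fail although the full system is stable.

\begin{example}\label{ex:unstable}
Let $k=1$, $K=\sqrt5$, $m=1$, $\epsilon>0$ and
\[
A=\sm{-4&8\\-8&-11},\qquad N_1=\sqrt5\,I,\qquad B=\sqrt\epsilon\sm{2\\4},\qquad C=\sqrt\epsilon\,[\,2\ \ {-4}\,].
\]
Then $P=Q=\diag(2\epsilon,\epsilon)$ solve \eqref{gram} with equality. Since $A+5I$ is Hurwitz and $N_1$ is a multiple of $I$, condition \eqref{stab} holds for all $|u|\le K$, with constants independent of $\epsilon$. For $r=1$, we have $\tau=\epsilon$, but the ROM $\dot x_r=(-4+\sqrt5u)x_r+2\sqrt\epsilon\,u$ is unstable at $u\equiv K$.
\end{example}

We therefore modify the state matrix. For an integer $\ell\ge1$, we consider the models
\begin{equation}\label{rom}
\begin{aligned}
\dot{\hat x}&=\hat A\hat x+(\mathbf 1\otimes B_1)u+\sum_{i=1}^m(I_\ell\otimes N_{i,11})\hat xu_i,\qquad\hat x(0)=0,\\
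\hat y&=(e_1^T\otimes C_1)\hat x
\end{aligned}
\end{equation}
of order $\ell r$. Here, $\mathbf 1\in\R^\ell$ is the vector of ones and $e_1\in\R^\ell$ is the first unit vector. For $\ell=1$, this is the type II ROM with $A_{11}$ replaced by a constant matrix $\hat A$.

The upper left block of the balanced form of \eqref{lyap} shows that
\begin{equation}\label{shiftstable}
\dot z=\Big(A_{11}-\beta I+\sum_iu_iN_{i,11}\Big)z\quad\text{is exponentially stable on $\cU$ if }\beta>d/2.
\end{equation}

\section{$\mathcal H_\infty$-error bounds for large controls}\label{sec:bounds}

From now on, $d>0$. Lemma \ref{lem:bt} applies to the shifted matrix $A_u-dI$, and the original system is recovered from the shifted one by the feedback $x\mapsto dx$. Example \ref{ex:unstable} shows that this feedback cannot be applied to the ROM as it stands. We switch it on gradually instead, and pass it through a Tikhonov filter that is adapted to the error accumulated so far.

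\begin{prop}\label{prop:key}
Let $U,S\in\R^{n\times n}$ be invertible with $P\le UU^T$ and $Q\le S^TS$. Suppose that, for some $M_0\ge1$ and $\alpha_0>0$,
\begin{equation}\label{stabUS}
\|U^{-1}\Phi_u(t,s)U\|,\ \|S\Phi_u(t,s)S^{-1}\|\le M_0\ee^{-\alpha_0(t-s)},\qquad t\ge s\ge0,\ u\in\cU.
\end{equation}
Let $\dot z=(\tilde A+\sum_iu_i\tilde N_i)z+f$ be exponentially stable on $\cU$, with solution operator $\tilde R\colon f\mapsto z$. Assume that the matrices
\[
\cB=[B\ \ \sqrt d\,U],\qquad\cC=\sm{C\\\sqrt d\,S},\qquad\tilde\cB=[\tilde B\ \ \sqrt d\,\tilde U],\qquad\tilde\cC=\sm{\tilde C\\\sqrt d\,\tilde S}
\]
satisfy $\|\cC R_d\cB-\tilde\cC\tilde R\tilde\cB\|\le\varepsilon$ for some $\varepsilon>0$ and all $u\in\cU$, $T>0$. For $\lambda\in[0,d]$, define
\begin{equation}\label{zeta}
\nu=2M_0\sqrt{2(1+\alpha_0/d)},\qquad
\varepsilon_\lambda=\varepsilon\Big(\frac{\alpha_0+d}{\alpha_0+\lambda}\Big)^{\nu},\qquad
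\zeta_\lambda=\frac{2(\alpha_0+\lambda)\varepsilon_\lambda}{\nu d},
\end{equation}
and, with $H=SU$,
\[
Y_\lambda=H^T(HH^T+\zeta_\lambda^2I)^{-1},\qquad\hat A=\tilde A+\tilde U\Big(\int_0^dY_\lambda\,d\lambda\Big)\tilde S.
\]
Then the bilinear system $(\hat A,\tilde N_i,\tilde B,\tilde C)$ is exponentially stable on $\cU$. Its output $\hat y$ for zero initial state satisfies
\[
\|y-\hat y\|_{L^2_T}\le\varepsilon\big(1+\sqrt{d/\alpha_0}\big)^{8M_0}\|u\|_{L^2_T},\qquad u\in\cU,\ T>0.
\]
\end{prop}
\begin{proof}
Fix $u$ and $T$. Let $\hat R_\lambda$ be the solution operator obtained when $\tilde A$ is replaced by $\tilde A+\tilde U(\int_\lambda^dY_\mu\,d\mu)\tilde S$. Put
\[
\cE_\lambda=\cC R_\lambda\cB-\tilde\cC\hat R_\lambda\tilde\cB,\qquad\phi(\lambda)=\|\cE_\lambda\|.
\]
We have $\phi(d)\le\varepsilon$, and the upper left block of $\cE_0$ maps $u$ to $y-\hat y$. We will show that $\phi(\lambda)\le\varepsilon_\lambda$.

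\emph{Step 1: Bounds for the full system.} By \eqref{stabUS} and Young's convolution inequality, $U^{-1}R_\lambda U$ and $SR_\lambda S^{-1}$ have norm at most $M_0/(\alpha_0+\lambda)$. Take $\mu=\alpha_0+d$. From \eqref{resolvent}, \eqref{energy} and $\|U^{-1}P^{1/2}\|\le1$, we obtain
\[
\|U^{-1}R_\lambda B\|\le\Big(1+\frac{(\mu-\lambda)M_0}{\alpha_0+\lambda}\Big)\|U^{-1}R_\mu B\|\le\frac{M_0\sqrt{2\alpha_0+d}}{\alpha_0+\lambda}.
\]
The same estimate holds for $CR_\lambda S^{-1}$. Hence $Z_1=U^{-1}R_\lambda\cB$ and $Z_2=\cC R_\lambda S^{-1}$ satisfy
\[
\|Z_1\|,\ \|Z_2\|\le\rho_\lambda:=\frac{M_0\sqrt{2(\alpha_0+d)}}{\alpha_0+\lambda}=\frac{\nu\sqrt d}{2(\alpha_0+\lambda)}.
\]
Note that $\zeta_\lambda=\varepsilon_\lambda/(\sqrt d\,\rho_\lambda)$.

\emph{Step 2: The derivative of the error.} Both solution operators are continuously differentiable in $\lambda$, with $\partial_\lambda R_\lambda=-R_\lambda^2$ and $\partial_\lambda\hat R_\lambda=-\hat R_\lambda\tilde UY_\lambda\tilde S\hat R_\lambda$. Let $\sqrt d\,E_1$ be the second block row of $\cE_\lambda$, and $\sqrt d\,E_2$ its second block column. Then
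\[
\|E_1\|,\ \|E_2\|\le\frac{\phi(\lambda)}{\sqrt d},\qquad\tilde S\hat R_\lambda\tilde\cB=HZ_1-E_1,\qquad\tilde\cC\hat R_\lambda\tilde U=Z_2H-E_2.
\]
Omitting the index $\lambda$, we find
\begin{align*}
-\partial_\lambda\cE&=Z_2HZ_1-(Z_2H-E_2)Y(HZ_1-E_1)\\
&=\zeta\begin{bmatrix}Z_2&E_2/\zeta\end{bmatrix}
\begin{bmatrix}(H-HYH)/\zeta&HY\\YH&-\zeta Y\end{bmatrix}
\begin{bmatrix}Z_1\\E_1/\zeta\end{bmatrix}.
\end{align*}
Insert a singular value decomposition of $H$. Up to orthogonal factors, the middle matrix becomes the direct sum of the blocks
\[
\frac{h}{h^2+\zeta^2}\begin{bmatrix}\zeta&h\\h&-\zeta\end{bmatrix},
\]
where $h$ runs through the singular values of $H$. Each block has norm $h/\sqrt{h^2+\zeta^2}\le1$. Consequently,
\[
\|\partial_\lambda\cE_\lambda\|\le\zeta_\lambda\rho_\lambda^2+\frac{\phi(\lambda)^2}{d\zeta_\lambda}
=\frac{\nu}{2(\alpha_0+\lambda)}\Big(\varepsilon_\lambda+\frac{\phi(\lambda)^2}{\varepsilon_\lambda}\Big).
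\]

\emph{Step 3: Comparison.} We integrate this estimate over $[\lambda,d]$ and subtract the identity $\varepsilon_\lambda=\varepsilon+\int_\lambda^d\nu\varepsilon_\mu/(\alpha_0+\mu)\,d\mu$. This gives
\[
\phi(\lambda)-\varepsilon_\lambda\le\int_\lambda^d\frac{\nu(\phi(\mu)+\varepsilon_\mu)}{2(\alpha_0+\mu)\varepsilon_\mu}\,\big(\phi(\mu)-\varepsilon_\mu\big)_+\,d\mu.
\]
Since $\phi$ is continuous, Gronwall's inequality implies $\phi(\lambda)\le\varepsilon_\lambda$ on $[0,d]$. With $\eta=d/\alpha_0$, we have
\[
\log\frac{\varepsilon_0}{\varepsilon}=2\sqrt2M_0\int_0^\eta\frac{\sqrt{1+1/\eta}}{1+t}\,dt
\le2\sqrt2M_0\int_0^\eta\frac{dt}{\sqrt{t(1+t)}}
\le4M_0\int_0^\eta\frac{dt}{\sqrt t\,(1+\sqrt t)}.
\]
The right side equals $8M_0\log(1+\sqrt\eta)$, which proves the error bound.

\emph{Step 4: Stability.} Let $X=\int_0^dY_\lambda\,d\lambda$. Then
\[
\hat R_0=\tilde R+\tilde R\tilde U\big(X+X\tilde S\hat R_0\tilde UX\big)\tilde S\tilde R,\qquad
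\|\tilde S\hat R_0\tilde U\|\le\|SR_0U\|+\varepsilon_0/d.
\]
Hence $\|\hat R_0\|\le c$ with $c$ independent of $u$ and $T$. By a Neumann series, the solution operator belonging to $\hat A+\mu I$, where $\mu=1/(2c)$, has norm at most $2c$.

Let $z$ solve $\dot z=(\hat A+\sum_iu_i\tilde N_i)z$ for $t\ge s$, and set $w(t)=\ee^{\mu(t-s)}z(t)-\ee^{-(t-s)}z(s)$. Then $w(s)=0$, and $w$ solves the system with $\hat A+\mu I$ and a forcing term of $L^2$-norm $O(\|z(s)\|_2)$. As the coefficients are bounded, both $w$ and $\dot w$ are $O(\|z(s)\|_2)$ in $L^2(s,\infty)$. Thus $\sup_t\|w(t)\|_2=O(\|z(s)\|_2)$, uniformly in $s$ and $u$. This is exponential stability with rate $\min\{\mu,1\}$.
\end{proof}

Our first bound keeps both the order $r$ and the linear dependence on $\tau$. Under \eqref{stab}, there is a constant $M_\Sigma\ge1$ such that
\begin{equation}\label{stabG}
\|P^{-1/2}\Phi_u(t,s)P^{1/2}\|,\ \|Q^{1/2}\Phi_u(t,s)Q^{-1/2}\|\le M_\Sigma\ee^{-\alpha(t-s)},\qquad t\ge s\ge0,\ u\in\cU.
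\end{equation}
The left sides are invariant under changes of the state coordinates.

\begin{thm}\label{thm:linear}
Assume \eqref{stabG}. Let $\zeta_\lambda$ be given by \eqref{zeta} with $\varepsilon=2\tau$, $M_0=M_\Sigma$ and $\alpha_0=\alpha$, and put
\[
D=\diag(D_1,\dots,D_r),\qquad D_j=\int_0^d\frac{\zeta_\lambda^2}{\sigma_j^2+\zeta_\lambda^2}\,d\lambda\in(0,d).
\]
Then the ROM \eqref{rom} with $\ell=1$ and $\hat A=A_{11}-D$ is exponentially stable on $\cU$, and
\[
\|y-\hat y\|_{L^2_T}\le2\tau\big(1+\sqrt{d/\alpha}\big)^{8M_\Sigma}\|u\|_{L^2_T}\qquad\text{for all }u\in\cU,\ T>0.
\]
\end{thm}
\begin{proof}
We use balanced coordinates and choose $U=S=\Sigma^{1/2}$, so that $H=\Sigma$. By \eqref{lyap}, the matrices $F=A_u-dI$, $\cB=[B\ \ \sqrt d\,U]$ and $\cC=\sm{C\\\sqrt d\,S}$ satisfy the hypotheses of Lemma \ref{lem:bt}. Together with \eqref{shiftstable}, this shows that Proposition \ref{prop:key} applies with $\varepsilon=2\tau$ and
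\[
\tilde A=A_{11}-dI,\quad\tilde N_i=N_{i,11},\quad\tilde B=B_1,\quad\tilde C=C_1,\quad\tilde U=\tilde S^T=[\Sigma_1^{1/2}\ \ 0].
\]
Finally, $\tilde UY_\lambda\tilde S=\Sigma_1^2(\Sigma_1^2+\zeta_\lambda^2I)^{-1}$ gives $\hat A=A_{11}-D$.
\end{proof}

The damping $D_j$ is of size $(\tau/\sigma_j)^2$ for the dominant states, so it acts mainly near the truncation level. As $K\downarrow k$, we have $D\to0$ and the constant tends to $2\tau$.

Gramians are often ill-conditioned, and $M_\Sigma$ can then be far larger than $M$. The next theorem does not involve $M_\Sigma$. We define
\[
\Gamma=\max\big\{\tau,\sqrt{\|P\|\|Q\|}\big\},\qquad
\vartheta_\ell=\frac{2\alpha\ell}{2\alpha\ell+(\ell+1)d},\qquad
\vartheta_\infty=\frac{2\alpha}{2\alpha+d}.
\]

\begin{thm}\label{thm:main}
Assume \eqref{stab}, let $\ell\ge1$ be an integer and put $L=2+2\log(M\Gamma/\tau)$. There is a matrix $\hat A$ such that the ROM \eqref{rom} of order $\ell r$ is exponentially stable on $\cU$ and
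\[
\|y-\hat y\|_{L^2_T}\le20\sqrt\ell\,\big(1+\sqrt{dL/\alpha}\big)^{8M}(M\Gamma)^{1-\vartheta_\ell}\,\tau^{\vartheta_\ell}\,\|u\|_{L^2_T}
\]
for all $u\in\cU$ and $T>0$. For $\ell=1$, the exponent is $\vartheta_1=\alpha/(\alpha+K^2-k^2)$.
\end{thm}
\begin{proof}
Put $c_1=\|P\|^{1/2}$ and $c_2=\Gamma/c_1$, and replace $(B,C,P,Q)$ by $(B/c_1,C/c_2,P/c_1^2,Q/c_2^2)$. This preserves \eqref{gram} and \eqref{stab}, and it changes $V$ and $W$ only by reciprocal scalar factors. The outputs and the HSVs are divided by $\Gamma$. We may therefore assume that $\Gamma=1$, so that $P,Q\le I$ and $\tau\le1$.

\emph{Step 1: Intermediate norms.} Let
\[
\theta=(1-1/L)\vartheta_\infty\in(0,1),\qquad U=P^{\theta/2},\qquad S=Q^{\theta/2}.
\]
Then $P\le UU^T$ and $Q\le S^TS$. For $X>0$, the three lines theorem applied to $z\mapsto X^z\Phi X^{-z}$ gives the Heinz inequality $\|X^\theta\Phi X^{-\theta}\|\le\|\Phi\|^{1-\theta}\|X\Phi X^{-1}\|^\theta$. Hence \eqref{stab} and \eqref{growth} imply \eqref{stabUS} with
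\[
M_0=M,\qquad\alpha_0=(1-\theta)\alpha-\theta d/2=\alpha/L.
\]

\emph{Step 2: A model for the shifted system.} Define
\[
\cB_0=[B\ \ \sqrt d\,I],\qquad\cC_0=\sm{C\\\sqrt d\,I},\qquad\bP=\diag(I_m,P^{1/2}),\qquad\bQ=\diag(I_p,Q^{1/2}).
\]
Let $\cG=\cC_0R_d\cB_0$, and let $\cG_r$ be the input-output operator of $(W^T(A_u-dI)V,W^T\cB_0,\cC_0V)$. Lemma \ref{lem:bt} and \eqref{lyap} yield
\begin{equation}\label{exterr}
\|\bQ(\cG-\cG_r)\bP\|\le2\tau.
\end{equation}
The operator to be approximated in Proposition \ref{prop:key} is $\cC R_d\cB=\bQ^\theta\cG\bP^\theta$.

Choose $\delta\in(0,1)$ with $\delta^{\ell+1-\theta}=\tau/(2M)$. For $j=1,\dots,\ell$, let $\Pi_j$ be the spectral projection of $\bQ$ for the interval $(\delta^j,\delta^{j-1}]$, and let $\Pi_j'$ be that of $\bP$ for $(\delta^{\ell+1-j},1]$. Set $\Pi_{\ell+1}=I-\sum_{j\le\ell}\Pi_j$ and $\Pi_{\ell+1}'=0$. The operator
\[
\tilde\cG=\sum_{j=1}^\ell\bQ^\theta\Pi_j\,\cG_r\,\Pi_j'\bP^\theta
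\]
is a parallel connection of $\ell$ systems of order $r$. It equals $\tilde\cC\tilde R\tilde\cB$, where $\tilde A=I_\ell\otimes(A_{11}-dI)$ and $\tilde N_i=I_\ell\otimes N_{i,11}$. The $j$th block row of $\tilde\cB$ is $W^T\cB_0\Pi_j'\bP^\theta$, and the $j$th block column of $\tilde\cC$ is $\bQ^\theta\Pi_j\cC_0V$. The first $m$ coordinates of $\bP$ and the first $p$ coordinates of $\bQ$ belong to the eigenvalue $1$. Therefore, $\tilde B=\mathbf 1\otimes B_1$ and $\tilde C=e_1^T\otimes C_1$. This model is stable by \eqref{shiftstable}.

\emph{Step 3: Its error.} We have
\[
\bQ^\theta\cG\bP^\theta-\tilde\cG=\sum_{j=1}^\ell\bQ^\theta\Pi_j(\cG-\cG_r)\Pi_j'\bP^\theta+\sum_{j=1}^{\ell+1}\bQ^\theta\Pi_j\cG(I-\Pi_j')\bP^\theta.
\]
By \eqref{exterr}, each term of the first sum has norm at most
\[
2\tau\,\delta^{-(1-\theta)j}\,\delta^{-(1-\theta)(\ell+1-j)}=2\tau\delta^{-(1-\theta)(\ell+1)}.
\]
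The upper left block $CR_dB$ of $\cG$ does not contribute to the second sum. It is annihilated by $\Pi_j$ for $j\ge2$, and by $I-\Pi_1'$ for $j=1$. The off-diagonal blocks $\sqrt d\,CR_d$ and $\sqrt d\,R_dB$ have norm at most $1$, by \eqref{energy} and $P,Q\le I$. The remaining block satisfies $\|dR_d\|\le M$. So each term of the second sum has norm at most
\[
(1+M)\,\delta^{\theta(j-1)}\,\delta^{\theta(\ell+1-j)}\le2M\delta^{\theta\ell}.
\]
Within each sum, the terms have mutually orthogonal ranges. With $\vartheta=\ell\theta/(\ell+1-\theta)$, the choice of $\delta$ now gives
\[
\|\bQ^\theta\cG\bP^\theta-\tilde\cG\|\le\big(2\sqrt\ell+\sqrt{\ell+1}\big)(2M)^{1-\vartheta}\tau^\vartheta\le7\sqrt\ell\,M^{1-\vartheta}\tau^\vartheta.
\]
The function $\theta\mapsto\ell\theta/(\ell+1-\theta)$ takes the value $\vartheta_\ell$ at $\vartheta_\infty$, and its derivative on $[0,1]$ lies in $(0,2]$. Thus $0\le\vartheta_\ell-\vartheta\le2/L$, and $(M/\tau)^{\vartheta_\ell-\vartheta}\le\ee$. Since $7\ee<20$, Proposition \ref{prop:key} applies with $\varepsilon=20\sqrt\ell\,M^{1-\vartheta_\ell}\tau^{\vartheta_\ell}$ and yields the claim.
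\end{proof}

The constant $M$ appears in an exponent in Theorem \ref{thm:main}. This can be avoided if $\ell$ is allowed to grow polylogarithmically in $1/\tau$. In that case, it is enough that the impulse response decays:
\begin{equation}\label{io}
\|C\Phi_u(t,s)B\|\le\gamma\,\alpha\,\ee^{-\alpha(t-s)},\qquad t\ge s\ge0,\ u\in\cU.
\end{equation}
Condition \eqref{stab} implies \eqref{io} for every $\gamma\ge M\|B\|\|C\|/\alpha$.

\begin{thm}\label{thm:cascade}
Assume \eqref{io} with $\gamma>\tau$, and put $\Lambda=\log(\gamma/\tau)$. For $\ell\ge1$, define $\beta>d/2$ by $(\beta+\alpha)/(\beta-d/2)=\ee^{\Lambda/\ell}$. Let $J\in\R^{\ell\times\ell}$ have ones on its first superdiagonal and zeros elsewhere. Then the ROM \eqref{rom} with
\[
\hat A=I_\ell\otimes(A_{11}-\beta I)+\beta J\otimes I_r
\]
is exponentially stable on $\cU$, and
\[
\|y-\hat y\|_{L^2_T}\le(2\sqrt\ell+1)\,\ee^{\Lambda^2/(8\ell)}\,\gamma^{1-\vartheta_\infty}\tau^{\vartheta_\infty}\|u\|_{L^2_T}\qquad\text{for all }u\in\cU,\ T>0.
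\]
For $\ell=\lceil\Lambda^2\rceil$, the factor in front of $\gamma^{1-\vartheta_\infty}$ is at most $4(1+\Lambda)$.
\end{thm}
\begin{proof}
Stability follows from \eqref{shiftstable} and the block triangular structure. Let $g(t,s)$ and $g_r(t,s)$ be the impulse responses, for fixed $u$, of the full system and of the unmodified type II ROM. The impulse response of \eqref{rom} is $w(t-s)g_r(t,s)$, where
\[
w(t)=\ee^{-\beta t}\sum_{j<\ell}\frac{(\beta t)^j}{j!}\in[0,1].
\]
So the error has the kernel $w(g-g_r)+(1-w)g$. Put $q=\beta/(\beta-d/2)>1$. By \eqref{io} and Young's inequality, the operator with kernel $(1-w)g$ has norm at most
\[
\gamma\int_0^\infty(1-w(t))\,\alpha\ee^{-\alpha t}\,dt=\gamma\Big(\frac{\beta}{\beta+\alpha}\Big)^\ell=\tau q^\ell.
\]

Let $E(z)$ be the operator on the complexification of $L^2_T$ with kernel $\ee^{-z(t-s)}(g-g_r)(t,s)$. For real $z\ge d/2$, Lemma \ref{lem:bt} with $F=A_u-zI$ gives $\|E(z)\|\le2\tau$. Adding $\ii\omega$ to $z$ conjugates $E(z)$ by the unitary multiplication with $\ee^{-\ii\omega t}$. So the bound holds whenever $\operatorname{Re}z\ge d/2$.

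Expand $E(\beta-(\beta-d/2)\xi)=\sum_{j\ge0}E_j\xi^j$. Parseval's identity on $|\xi|=1$ shows that $\sum_j\|E_jv\|_{L^2_T}^2\le4\tau^2\|v\|_{L^2_T}^2$. The operator with kernel $w(g-g_r)$ equals $\sum_{j<\ell}q^jE_j$. By the Cauchy--Schwarz inequality, its norm is at most $2\tau\sqrt\ell\,q^\ell$.

It remains to estimate $q$. From $\beta=\vartheta_\infty(\beta-d/2)+(1-\vartheta_\infty)(\beta+\alpha)$ and Hoeffding's lemma \cite{hoeffding}, we get
\[
q=\vartheta_\infty+(1-\vartheta_\infty)\ee^{\Lambda/\ell}\le\exp\Big((1-\vartheta_\infty)\frac\Lambda\ell+\frac{\Lambda^2}{8\ell^2}\Big).
\]
Hence $\tau q^\ell\le\ee^{\Lambda^2/(8\ell)}\gamma^{1-\vartheta_\infty}\tau^{\vartheta_\infty}$, which concludes the proof.
\end{proof}

\section{Optimality of the exponents}\label{sec:sharp}

We now show that $\vartheta_\ell$ cannot be increased, even if $M=1$ and the ROM is an arbitrary bilinear system. The example is a train of $\ell+1$ equally spaced, nearly band-limited pulses. The Gramians discount late times and hardly distinguish it from a periodic train, which has low order. Reproducing it at amplitude $K$ takes more than $\ell$ times that order. The last step is a time-bandwidth count in the spirit of \cite{landau}.

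\begin{thm}\label{thm:sharp}
Let $0\le k<K$, $\alpha>0$, $\ell\in\{1,2,\dots\}$ and $\vartheta_\ell<\vartheta\le1$. There are a constant $\varepsilon_*>0$ and a sequence of systems \eqref{sys} with $m=2$ and $p=1$, together with orders $r$, such that the following holds.
\begin{enumerate}
\item[(i)] Condition \eqref{stab} holds with $M=1$ for all controls bounded by $K$, and there are $P,Q>0$ that solve \eqref{gram} with equality.
\item[(ii)] $\Gamma^{1-\vartheta}(\sigma_{r+1}+\dots+\sigma_n)^\vartheta\to0$ along the sequence.
\item[(iii)] For every bilinear system of order at most $\ell r$, with output $\hat y$, there are $T>0$ and a control $u$ bounded by $K$ with $\|y-\hat y\|_{L^2_T}\ge\varepsilon_*\|u\|_{L^2_T}>0$.
\end{enumerate}
\end{thm}
\begin{proof}
The condition $\vartheta>\vartheta_\ell$ means that $\vartheta(\ell+1)d/2>(1-\vartheta)\ell\alpha$. So we can fix $K_1\in(k,K)$ and $\eta\in(0,\frac12)$ such that $c=(K_1^2-k^2)/2$ and $a=\alpha+K_1(K-K_1)$ satisfy
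\begin{equation}\label{gap}
\vartheta c\,(\ell+1+\eta)>(1-\vartheta)\,a\,(\ell+\eta).
\end{equation}
The sequence is indexed by a parameter $h\to\infty$, and implied constants do not depend on $h$. We write $t_j=(j+\eta)h$.

\emph{Step 1: The pulses.} Consider the function $\kappa$ and its Fourier transform $\psi$,
\[
\kappa(t)=\ee^{-t^2}\frac{\sin(h^2t)}{\pi t},\qquad
\psi(\omega)=\int_\R\kappa(t)\ee^{-\ii\omega t}\,dt=\frac1{2\sqrt\pi}\int_{-h^2}^{h^2}\ee^{-(\omega-\xi)^2/4}\,d\xi.
\]
For real $\omega$, $\beta$ and $t$, we have $0<\psi(\omega)<1$ and
\begin{align}
|\kappa(t)|&\le h^2\ee^{-t^2}\le h^2\ee^{\beta^2/4-\beta t},\label{k1}\\
1-\psi(\omega)&\le2\ee^{-h^2/16}&&\text{if }|\omega|\le h^2-h/2,\label{k2}\\
|\psi(\omega+\ii\beta)|&\le\ee^{\beta^2/4-(|\omega|-h^2)^2/4}&&\text{if }|\omega|\ge h^2.\label{k3}
\end{align}
The last two estimates are Gaussian tail bounds. For $\Delta\ge1$, Poisson summation applied to $\ee^{\beta t}\kappa(t)$ gives
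\begin{equation}\label{poisson}
\sum_{j\in\mathbb Z}\ee^{-\beta j\Delta}\kappa(t-j\Delta)=\frac1\Delta\sum_{\omega\in\frac{2\pi}\Delta\mathbb Z}\psi(\omega+\ii\beta)\,\ee^{(\ii\omega-\beta)t}.
\end{equation}
Let $\kappa_{\beta,\Delta}$ be the part of the right side with $|\omega|\le h^2+h$. It is real and is a sum of at most $\Delta(h^2+h)/\pi+1$ exponentials. By \eqref{k3}, the omitted part is $O(\ee^{-h^2/4}\ee^{-\beta t})$ for fixed $\beta$. We define $r=\lfloor(h^3+h^2)/\pi\rfloor+1$ and
\[
g_0(t)=\sum_{j=0}^\ell\kappa(t-t_j),\qquad g(t)=\sum_{j=0}^\ell\kappa_{3a,h^2}(t-t_j),\qquad g_r(t)=\kappa_{0,h}(t-t_0).
\]
Then $g$ is a sum of $O(h^4)$ exponentials and $g_r$ is a sum of at most $r$. There is a constant $\delta>0$ such that, for large $h$ and all $t\ge0$,
\begin{equation}\label{approx}
|g(t)-g_0(t)|\le\ee^{-\delta h^2}\ee^{-2at},\qquad
\Big|g_r(t)-\sum_{j\ge0}\kappa(t-t_j)\Big|\le\ee^{-\delta h^2}.
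\end{equation}
For the first estimate, evaluate \eqref{poisson} with $\beta=3a$ and $\Delta=h^2$ at $t-t_i$, $0\le i\le\ell$. Use \eqref{k1} with parameter $2a$ for $j>0$, and with parameter $4a$ for $j<0$. The term with index $j\ne0$ is then at most $h^2\ee^{4a^2+4at_\ell}\ee^{-a|j|h^2}\ee^{-2at}$. For the second estimate, use \eqref{poisson} with $\beta=0$ and $\Delta=h$, and note that $t-t_j\ge|j|h/2$ for $j<0$.

\emph{Step 2: The system.} Let $\mathcal X$ be the span of the functions $g(\cdot+s)$, $s\ge0$, with the inner product of $L^2((0,\infty),\ee^{2at}dt)$. Its dimension is $n=O(h^4)$. In an orthonormal basis of $\mathcal X$, let $F$ represent differentiation, $b$ the element $g$, and $C$ evaluation at $0$. Then $\ee^{Ft}$ is the left shift. Hence $\|\ee^{Ft}\|\le\ee^{-at}$, the triple $(F,b,C)$ is minimal, and $C\ee^{Ft}b=g(t)$. We set
\[
A=F-K_1^2I,\qquad N_1=K_1I,\qquad N_2=0,\qquad B=[0\ \ b].
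\]
Since $A_u=F+K_1(u_1-K_1)I$, condition \eqref{stab} holds with $M=1$ and rate $a-K_1(K-K_1)=\alpha$. With equality, \eqref{gram} reduces to the two Lyapunov equations of the minimal linear system $(F-cI,b,C)$. We let $P$ and $Q$ be their solutions. This proves (i).

\emph{Step 3: The HSVs.} An element $f\in\mathcal X$ satisfies $f^TQf=\int_0^\infty\ee^{-2ct}f(t)^2\,dt$, so $\|Q\|\le1$. Moreover, $\|P\|\le\|b\|_2^2/(2a+2c)$, and $\|b\|_2=O(h^2\ee^{at_\ell})$ by \eqref{k1} and \eqref{approx}.

The HSVs are the nonzero singular values of the Hankel operator on $L^2(0,\infty)$ with kernel $\ee^{-c(t+s)}g(t+s)$. If $g$ is replaced by $g_r$, this operator has rank at most $r$. We bound the difference by its Hilbert--Schmidt norm. By \eqref{approx}, $|g-g_r|\le2\ee^{-\delta h^2}+\sum_{j>\ell}|\kappa(\cdot-t_j)|$, so that
\[
\sigma_{r+1}\le\Big(\int_0^\infty t\,\ee^{-2ct}|g(t)-g_r(t)|^2\,dt\Big)^{1/2}=O\big(h^{5/2}\ee^{-ct_{\ell+1}}\big).
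\]
Consequently, $\sigma_{r+1}+\dots+\sigma_n=O(h^7\ee^{-ct_{\ell+1}})$ and $\Gamma=O(h^2\ee^{at_\ell})$. Now (ii) follows from \eqref{gap}.

\emph{Step 4: The lower bound.} Let $n_0=\lfloor t_\ell(h^2-h)/\pi\rfloor$. For $i=1,\dots,n_0$, put $\omega_i=i\pi/t_\ell$ and
\[
f_i(t)=\sqrt{2/t_\ell}\,\sin(\omega_it)\quad\text{on }[0,t_\ell],\qquad f_i=0\quad\text{elsewhere}.
\]
These functions are orthonormal, and $\omega_i\le h^2-h$. For $|\omega|>\omega_i$, the Fourier transform of $f_i$ is bounded by $2\sqrt{2/t_\ell}/(|\omega|-\omega_i)$. Splitting at $|\omega|=h^2-h/2$ and using \eqref{k2} and Plancherel's theorem, we obtain
\begin{equation}\label{repro}
\max_i\|\kappa*f_i-f_i\|_{L^2(\R)}\to0.
\end{equation}

Let $T_0=t_\ell+h$, $T=T_0+t_\ell\le3t_\ell$ and $\mu=\sqrt{(K^2-K_1^2)t_\ell/8}$. We apply the controls
\[
u^{(i)}(t)=\big(K_1,\ \mu\,[f_i(t-h)-f_i(t)]\big)^T.
\]
They are bounded by $K$, and they all equal $(K_1,0)^T$ for $t>T_0$. Since $A_u=F$ for these controls, the corresponding outputs are
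\[
y^{(i)}(T_0+t)=\mu\int_0^{t_\ell}\big[g(t_\ell+t-s)-g(t_\ell+h+t-s)\big]f_i(s)\,ds,\qquad0\le t\le t_\ell.
\]
By \eqref{approx}, we may replace $g$ by $g_0$ in the bracket, with an error of at most $2\ee^{-\delta h^2}$. The bracket then telescopes to
\[
\kappa(t-s)-\kappa\big(t-s+(\ell+1)h\big).
\]
The second term is at most $h^2\ee^{-h^2/4}$ in modulus, because its argument is at least $(1-\eta)h$. With \eqref{repro}, it follows that $\mu^{-1}y^{(i)}(T_0+\cdot)-f_i\to0$ in $L^2(0,t_\ell)$, uniformly in $i$.

Now take any bilinear system of order at most $\ell r$. On $(T_0,T]$ the control does not depend on $i$, so the output there is a fixed affine function of the state at time $T_0$. Hence all functions $\hat y^{(i)}(T_0+\cdot)$ lie in a subspace $\mathcal Y\subset L^2(0,t_\ell)$ of dimension at most $\ell r+1$. Orthonormality gives
\[
\frac1{n_0}\sum_{i=1}^{n_0}\dist(f_i,\mathcal Y)^2\ge1-\frac{\ell r+1}{n_0}\to\frac{\eta}{\ell+\eta}.
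\]
Since $\|u^{(i)}\|_{L^2_T}\le K\sqrt{3t_\ell}$, some index $i$ satisfies
\[
\frac{\|y^{(i)}-\hat y^{(i)}\|_{L^2_T}}{\|u^{(i)}\|_{L^2_T}}\ge\sqrt{\frac{(K^2-K_1^2)\,\eta}{24K^2(\ell+\eta)}}-o(1).
\]
The term $o(1)$ does not depend on the ROM. This proves (iii) for large $h$. It also shows that $n>\ell r$, so that $r$ is an admissible order.
\end{proof}

The case $\vartheta=1$ shows that $M_\Sigma$ cannot be replaced by $M$ in Theorem \ref{thm:linear}.

One might still hope to recover the bound $2\tau$ on the whole stability range by changing the notion of a Gramian. The natural choice is to require only the energy estimates that motivate BT in \cite{typeII}, namely
\begin{equation}\label{energyonly}
x(t)^TP^{-1}x(t)\le\|u\|_{L^2_t}^2\quad\text{if }x(0)=0,\qquad
\|y\|_{L^2_T}^2\le x(0)^TQx(0)\quad\text{if }B=0,
\end{equation}
for all controls bounded by $K$. Such matrices exist whenever \eqref{stab} holds for these controls. However, their HSVs do not control the error.

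\begin{example}
Let $K=1$, $\lambda\ge1$ and
\[
\dot x_1=-x_1-\sqrt\lambda\,ux_2+u,\qquad\dot x_2=-\lambda x_2+\sqrt\lambda\,ux_1,\qquad y=x_1.
\]
The matrix $N_1$ is skew-symmetric, so \eqref{stab} holds with $M=\alpha=1$. If $x(0)=0$, this gives $|x_1(s)|\le\|u\|_{L^2_t}/\sqrt2$ for $s\le t$. The second equation then yields $|x_2(t)|\le\|u\|_{L^2_t}/\sqrt{2\lambda}$.

If $B=0$, the function $x(t)-(0,x_2(0)\ee^{-\lambda t})^T$ solves the state equation with initial value $(x_1(0),0)^T$ and a forcing term of $L^1$-norm at most $|x_2(0)|/\sqrt\lambda$. Thus $\|y\|_{L^2_T}\le(|x_1(0)|+|x_2(0)|/\sqrt\lambda)/\sqrt2$. Hence \eqref{energyonly} holds with $P=Q=\diag(1,1/\lambda)$, and $\sigma_2=1/\lambda$ is arbitrarily small.

Nevertheless, no bilinear model of order one has an error bound below $1/4$. For a constant control $u\ne0$, we have $y(t)/u\to1/(1+u^2)$. A model $\dot{\hat x}=(\hat a+\hat nu)\hat x+\hat bu$, $\hat y=\hat c\hat x$ with an error bound below $1/4$ must have $\hat b\hat c\ne0$ and $\hat a\pm\hat n<0$. Its limiting ratio $-\hat b\hat c/(\hat a+\hat nu)$ is therefore monotone on $[-1,1]$. But a monotone function has uniform distance at least $1/4$ from $1/(1+u^2)$ on this interval.
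\end{example}

\section{Conclusions}

We have extended the $\mathcal H_\infty$-error bound for type II BT from controls bounded by the Gramian parameter $k$ to all bounded controls along which the full system is exponentially stable. The ROMs are bilinear, stable and explicit, and the bounds depend on the system only through the Gramians and the stability data. In particular, they are independent of the time horizon. A diagonal damping preserves the order and the linear dependence on the truncated HSVs when stability is measured in the Gramian norms. When it is measured in the Euclidean norm, the best exponent for ROMs of order $\ell r$ is exactly $\vartheta_\ell$.

We do not claim that the constants are optimal. It remains open whether the logarithmic factor in Theorem \ref{thm:main} can be removed, and whether the dependence on $M$ can be made polynomial for fixed $\ell$.

\end{document}
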